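\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Weighted estimates for multilinear multipliers]
{A Short Proof of the Weighted Estimates for Multilinear Fourier Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Sun on multilinear H\"ormander
multipliers with multiple weights. It rests on classical linear inequalities,
and uses neither the unweighted multiplier theorem nor any smoothness of the
kernel. The estimate for commutators follows in a few lines.
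\end{abstract}

\maketitle

\section{Introduction and Main Results}

The study of multilinear Fourier multipliers goes back to Coifman and Meyer
\cite{CM}. For $N\ge2$, $m\in L^\infty(\bbR^{Nn})$ and
$f_1,\dots,f_N\in\mathscr S(\bbR^n)$, put
\[
 T_m(\vec f)(x)=\int_{\bbR^{Nn}}e^{2\pi ix\cdot(\xi_1+\cdots+\xi_N)}m(\xi)
 \widehat{f_1}(\xi_1)\cdots\widehat{f_N}(\xi_N)\,d\xi .
\]
Fix a smooth $\Psi\ge0$ on $\bbR^{Nn}$, supported in $\{1/2\le|\xi|\le2\}$, with
$\sum_{j\in\bbZ}\Psi(2^j\xi)=1$ for $\xi\ne0$. Throughout, $m$ satisfies the
H\"ormander condition
\begin{equation}\label{eq:H}
 \sup_{j\in\bbZ}\|m(2^{-j}\cdot)\Psi\|_{H^s(\bbR^{Nn})}<\infty,
 \qquad Nn/2<s\le Nn,
\end{equation}
where $\|g\|_{H^s}=\|(1+|\cdot|)^s\mathcal F^{-1}g\|_{L^2}$, and we write
$r_0=Nn/s\in[1,2)$.

In \cite{T}, Tomita obtained unweighted bounds under \eqref{eq:H}, and Grafakos
and Si \cite{GS} reached target exponents $p\le1$. In \cite{FT}, Fujita and
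Tomita treated the case where each weight lies in a Muckenhoupt class. A larger
class of weights is due to Lerner, Ombrosi, P\'erez, Torres and
Trujillo-Gonz\'alez \cite{LOPTT}. To describe it, set
\[
 \av{f}_{q,Q}=\Big(\frac1{|Q|}\int_Q|f|^q\Big)^{1/q}
\]
for $0<q<\infty$ and a cube $Q$ with sides parallel to the axes.

\begin{Definition}
Let $\vec P=(p_1,\dots,p_N)\in(1,\infty)^N$ and $1/p=\sum_i1/p_i$. For weights
$\vec w=(w_1,\dots,w_N)$ let $v_{\vec w}=\prod_iw_i^{p/p_i}$. Then
$\vec w\in A_{\vec P}$ means that
\[
 \sup_Q\,\av{v_{\vec w}^{1/p}}_{p,Q}\prod_{i=1}^N\av{w_i^{-1/p_i}}_{p_i',Q}<\infty .
\]
\end{Definition}

In \cite{BD}, Bui and Duong used these weights for symbols with pointwise bounds
on their derivatives. In \cite{LS}, Li and Sun proved the following theorem,
which is the subject of this note.

\begin{Theorem}\label{thm:main}
Assume \eqref{eq:H}. Let $r_0<p_1,\dots,p_N<\infty$, $1/p=\sum_i1/p_i$ and
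$\vec w\in A_{\vec P/r_0}$. Then
\begin{equation}\label{eq:main}
 \|T_m(\vec f)\|_{L^p(v_{\vec w})}\le C\prod_{i=1}^N\|f_i\|_{L^{p_i}(w_i)} .
\end{equation}
\end{Theorem}

The hypothesis in \cite{LS} is written as
$\sup_{R>0}\|m(R\xi)\chi_{\{1<|\xi|<2\}}\|_{H^s}<\infty$. It implies
\eqref{eq:H}, because $\Psi$ is a finite sum of test functions each supported in
an annulus $\{c<|\xi|<2c\}$.

Our argument also gives the second theorem of \cite{LS}, on the commutator
\[
 T_{m;\vec b}(\vec f)=\sum_{i=1}^N\big(b_iT_m(\vec f)-T_m(f_1,\dots,b_if_i,\dots,f_N)\big).
\]

\begin{Theorem}\label{thm:comm}
In the setting of Theorem~\ref{thm:main}, let $b_1,\dots,b_N\in BMO$. Then, for
bounded $f_i$ with compact support,
\[
 \|T_{m;\vec b}(\vec f)\|_{L^p(v_{\vec w})}
 \le C\max_i\|b_i\|_{BMO}\prod_{i=1}^N\|f_i\|_{L^{p_i}(w_i)} .
\]
\end{Theorem}

The earlier proofs of Theorem~\ref{thm:main} known to us have three stages. They
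start from the unweighted theorem of \cite{GS} with target exponent at most $1$.
They then estimate differences of the kernel on annuli. Finally they pass to
weights, either by the sharp maximal function \cite{LS}, or by a recursive sparse
domination, as Li \cite{L} does with the kernel estimate of Chaffee, Torres and
Wu \cite{CTW}. The recent general sparse criterion of Cao, Du and Yabuta
\cite{CDY} likewise assumes an unweighted bound and regularity estimates.

We need none of these stages. Among $N+1$ frequencies with sum zero, either all
vanish or at least two do not. This lets us bound $\int f_0T_m(\vec f)$ at once by
positive sums over dyadic cubes, using only the size of the kernel. Locally such a
sum is at most a product of two square functions and $N-1$ maximal functions, and
Fubini's theorem makes the local bound global. One choice of $f_0$ then gives
\eqref{eq:main}, for $p>1$ and $p\le1$ alike. The only results quoted in the proof
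of Theorem~\ref{thm:main} are the textbook facts in
Proposition~\ref{prop:classical}. In particular, the unweighted theorem is proved
along the way.

Several ingredients are borrowed. The use of square and maximal functions, and
the kernel bound \eqref{eq:K}, follow \cite{CM,T,GS}. The division by $D$ below is
the device behind Calder\'on's reproducing formula. Lemma~\ref{lm:dyadic} is a
dyadic form of the duality argument of Fefferman and Stein \cite{FS} and of
Coifman, Meyer and Stein \cite{CMS}; see \cite{LLO} for sparse versions. Culiuc,
Di Plinio and Ou \cite{CDO} showed that estimates of the shape \eqref{eq:key} are
equivalent to sparse form bounds, and proved such bounds for products of
vector-valued maximal functions. The nearest precedent we know for
Lemma~\ref{lm:key} is the treatment of bilinear pseudo-differential operators in
\cite{CDY}, by local square functions and a stopping time.
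Lemma~\ref{lm:CF} takes the place of the usual appeal to extrapolation
\cite{CMP,N}.

Below, $A\lesssim B$ means $A\le CB$ with $C$ independent of the functions
$f_i$, the cubes and the summation indices.

\section{Proof of the Main Results}

For $0<q,r,t<\infty$ define
\begin{gather*}
 M_qf(x)=\sup_{Q\ni x}\av{f}_{q,Q},\qquad
 \mathcal M_r(\vec f)(x)=\sup_{Q\ni x}\prod_{i=1}^N\av{f_i}_{r,Q},\\
 \Lambda_{t,r}(f_0,\vec f)=\int_{\bbR^n}\sup_{Q\ni x}
 \Big(\av{f_0}_{t,Q}\prod_{i=1}^N\av{f_i}_{r,Q}\Big)dx .
\end{gather*}
As usual, for $p>1$ we write $v\in A_p$ if
$\sup_Q\av{v}_{1,Q}\av{v^{-1}}_{1/(p-1),Q}<\infty$, and
$A_\infty=\bigcup_{p>1}A_p$. The following facts can be found in
\cite[Chapters 5--7]{G}.

\begin{Proposition}\label{prop:classical}
\textup{(a)} If $0<q<p<\infty$ and $v\in A_{p/q}$, for instance $v=1$, then $M_q$
is bounded on $L^p(v)$.

\textup{(b)} If $v\in A_\infty$, there is $\tau>1$ such that
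$\av{v}_{\tau,Q}\le C_\rho\av{v}_{\rho,Q}$ for all $\rho>0$ and all cubes $Q$.

\textup{(c)} Let $\psi\in C_c^\infty(\bbR^n)$ have integral zero, and let
$\psi_j=2^{-jn}\psi(2^{-j}\cdot)$. If $1\le q<2$ and $q<r<\infty$, then
$S_qf=\big(\sum_{j\in\bbZ}M_q(\psi_j*f)^2\big)^{1/2}$ is bounded on $L^r$.
\end{Proposition}

Here (a) is Muckenhoupt's theorem. Part (b) is the reverse H\"older inequality;
the case $\rho<1$ follows from the case $\rho=1$ by interpolating
$\av{v}_{1,Q}$ between $\av{v}_{\rho,Q}$ and $\av{v}_{\tau,Q}$. Part (c) is the
Fefferman--Stein maximal inequality in $L^{r/q}(\ell^{2/q})$ followed by the
Littlewood--Paley inequality.

The next statement about weights is due to \cite{LOPTT}. We include a proof, in
the symmetric notation used for example in \cite{N}.

\begin{Proposition}\label{prop:weights}
Let $\vec P$ and $\vec w$ be as in Theorem~\ref{thm:main}. Then
$v_{\vec w}\in A_\infty$, and for some $r>r_0$,
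\[
 \|\mathcal M_r(\vec f)\|_{L^p(v_{\vec w})}\lesssim\prod_{i=1}^N\|f_i\|_{L^{p_i}(w_i)} .
\]
\end{Proposition}

\begin{proof}
Put $u_0=v_{\vec w}^{1/p}$ and $a_0=p$. For $i\ge1$ put $u_i=w_i^{-1/p_i}$ and
$1/a_i=1/r_0-1/p_i$. With $\delta=r_0/N$ we have
\[
 \prod_{i=0}^Nu_i=1,\qquad \sum_{i=0}^N\frac1{a_i}=\frac1\delta,\qquad
 \prod_{i=0}^N\av{u_i}_{a_i,Q}\lesssim1,
\]
the last being the condition $A_{\vec P/r_0}$. If $1/d_i=1/\delta-1/a_i$, then
H\"older's inequality gives
$\av{u_i^{-1}}_{d_i,Q}\le\prod_{l\ne i}\av{u_l}_{a_l,Q}\lesssim\av{u_i}_{a_i,Q}^{-1}$.
Thus $u_i^{a_i}\in A_{a_i/\delta}$, and in particular $v_{\vec w}\in A_{p/\delta}$.

By Proposition~\ref{prop:classical}(b) there is $\tau>1$ with
$\av{u_i}_{\tau a_i,Q}\lesssim\av{u_i}_{a_i,Q}$ for all $i$. Take $r>r_0$ so close
to $r_0$ that $1/\rho_i:=1/r-1/(\tau a_i)>1/p_i$ for $i\ge1$, and let
$H=\prod_{i=1}^NM_{\rho_i}(f_i/u_i)$. H\"older's inequality gives
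$1\le\av{u_0}_{p,Q}\av{u_0^{-1}}_{\delta,Q}$ and
\[
 \prod_{i=1}^N\av{f_i}_{r,Q}\le\prod_{i=1}^N\av{f_i/u_i}_{\rho_i,Q}\av{u_i}_{\tau a_i,Q}
 \lesssim\frac{\inf_QH}{\av{u_0}_{p,Q}}\le\av{H/u_0}_{\delta,Q}.
\]
So $\mathcal M_r(\vec f)\lesssim M_\delta(H/u_0)$. Using
Proposition~\ref{prop:classical}(a) twice, we get
\[
 \|\mathcal M_r(\vec f)\|_{L^p(v_{\vec w})}\lesssim\|H/u_0\|_{L^p(v_{\vec w})}
 =\|H\|_{L^p}\lesssim\prod_{i=1}^N\|f_i/u_i\|_{L^{p_i}} .\qedhere
\]
\end{proof}

Let $\mathscr D$ be the family of half-open dyadic cubes in $\bbR^n$.

\begin{Lemma}\label{lm:dyadic}
Let $c_Q,\lambda_Q\ge0$ for $Q\in\mathscr D$. Suppose that for every
$R\in\mathscr D$ the set
\[
 E_R=\Big\{x\in R:\sum_{Q\in\mathscr D,\,Q\subseteq R}c_Q\chi_Q(x)\le\lambda_R\Big\}
\]
has measure at least $|R|/2$. Then
$\sum_{Q\in\mathscr D}c_Q|Q|\le2\int\sup_{R\ni x}\lambda_R\,dx$.
\end{Lemma}

\begin{proof}
For a finite family $\mathscr F\subset\mathscr D$ we have
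$\sum_{Q\in\mathscr F}c_Q|Q|\le2\int\sum_{Q\in\mathscr F}c_Q\chi_{E_Q}$. If the
integrand is nonzero at $x$, let $R$ be the largest of the cubes $Q\in\mathscr F$
with $x\in E_Q$. It contains the others, so the integrand at $x$ is at most
$\lambda_R$.
\end{proof}

The multiplier enters only through the next lemma.

\begin{Lemma}\label{lm:key}
Assume \eqref{eq:H}. Then $T_m$ extends to a bounded operator from $(L^{2N})^N$ to
$L^2$. If $t>1$ and $r>r_0$, then for all $f_0\in L^2$ and
$f_1,\dots,f_N\in L^{2N}$,
\begin{equation}\label{eq:key}
 \Big|\int f_0\,T_m(\vec f)\Big|\lesssim\Lambda_{t,r}(f_0,\vec f).
\end{equation}
\end{Lemma}

\begin{proof}
Since $\Lambda_{t,r}$ increases with $t$ and $r$, we may assume $t,r<2$. Then
$\Lambda_{t,r}$ is a seminorm in each argument, and
\[
 \Lambda_{t,r}(f_0,\vec f)\le\|M_tf_0\|_{L^2}\prod_{i=1}^N\|M_rf_i\|_{L^{2N}}
 \lesssim\|f_0\|_{L^2}\prod_{i=1}^N\|f_i\|_{L^{2N}} .
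\]
By duality and density, both assertions follow once \eqref{eq:key} is known for
Schwartz functions. Fix $q$ with $r_0<q<r$, so that $\varepsilon:=s-Nn/q>0$.

\smallskip
\emph{Step 1. Decomposition.}
Let $\psi=-\Delta\phi$, where $\phi\ge0$ is a smooth even function on $\bbR^n$ with
integral $1$ and support in $\{|x|\le1/(10N)\}$. Then $\widehat\psi(0)=0$, and
$\widehat\psi(\eta)>0$ for $0<|\eta|\le2N$. Write $\xi_0=-(\xi_1+\cdots+\xi_N)$ and
\[
 D(\xi)=\sum_I\prod_{i\in I}\widehat\psi(\xi_i),
\]
where $I$ runs over the two-element subsets of $\{0,\dots,N\}$. On $\supp\Psi$, all
of $\xi_0,\dots,\xi_N$ have length at most $2N$ and at least two are nonzero.
Hence $D>0$ there, and we can choose $\theta\in\mathscr S(\bbR^{Nn})$ with
$\widehat\theta=1/D$ on $\supp\Psi$.

Put $K_j=\theta*\mathcal F^{-1}(m(2^{-j}\cdot)\Psi)$. Since $q'>2$ and
$1+|y|\le(1+|y-z|)(1+|z|)$, Young's inequality and \eqref{eq:H} give
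\begin{equation}\label{eq:K}
 \|(1+|\cdot|)^sK_j\|_{L^{q'}}\lesssim1 .
\end{equation}
In particular $K_j\in L^1$. By construction,
\[
 m(\xi)=\sum_I\sum_{j\in\bbZ}\widehat{K_j}(2^j\xi)\prod_{i\in I}\widehat\psi(2^j\xi_i)
 \quad\text{a.e.},
\]
and the absolute values of the terms add up to $|m(\xi)|$. We insert this into
$\int f_0T_m(\vec f)=\int m(\xi)\prod_{i=0}^N\widehat{f_i}(\xi_i)\,d\xi$ and obtain
\begin{equation}\label{eq:dec}
 \int f_0T_m(\vec f)=\sum_I\sum_{j\in\bbZ}\int_{\bbR^n}f_{0,j}(x)
 \int_{\bbR^{Nn}}K_j(y)\prod_{i=1}^Nf_{i,j}(x-2^jy_i)\,dy\,dx,
\end{equation}
where $f_{i,j}=\psi_j*f_i$ for $i\in I$ and $f_{i,j}=f_i$ for $i\notin I$.

\smallskip
\emph{Step 2. Passage to a positive sum.}
Split $\bbR^{Nn}$ into the sets $Y_k=\{2^{k-1}\le1+|y|<2^k\}$, $k\ge1$. Let
$Q\in\mathscr D$ have side length $\ell(Q)=2^{j+k}$. If $x\in Q$ and $y\in Y_k$,
then $x-2^jy_i\in3Q$. So \eqref{eq:K} and H\"older's inequality give, for $x\in Q$,
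\[
 \int_{Y_k}|K_j(y)|\prod_{i=1}^N|f_{i,j}(x-2^jy_i)|\,dy
 \lesssim2^{-ks}\prod_{i=1}^N\big(2^{kn/q}\av{f_{i,j}}_{q,3Q}\big).
\]
Set $(q_0,t_0)=(1,t)$, and $(q_i,t_i)=(q,r)$ for $i\ge1$. Multiply by
$|f_{0,j}(x)|$, integrate over $Q$ and sum. By \eqref{eq:dec},
\begin{equation}\label{eq:pos}
 \Big|\int f_0T_m(\vec f)\Big|\lesssim\sum_I\sum_{k\ge1}2^{-k\varepsilon}
 \sum_{Q\in\mathscr D}c_Q|Q|,\qquad c_Q=\prod_{i=0}^N\av{f_{i,j}}_{q_i,3Q}.
\end{equation}
Here $c_Q$ depends on $I$ and $k$, and $j$ is determined by $2^{j+k}=\ell(Q)$.

\smallskip
\emph{Step 3. The local bound.}
Fix $I$, $k$ and $R\in\mathscr D$. As $\psi_j$ is supported in $\{|x|\le\ell(Q)\}$,
the number $c_Q$ depends only on the values of the $f_i$ on $5Q$. For
$Q\subseteq R$ we may therefore replace each $f_i$ by $f_i\chi_{5R}$. A point lies
in just one $Q$ for each $j$, so the Cauchy--Schwarz inequality in $j$ yields
\[
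 \sum_{Q\subseteq R}c_Q\chi_Q\le\prod_{i\in I}S_{q_i}(f_i\chi_{5R})
 \prod_{i\notin I}M_{q_i}(f_i\chi_{5R}).
\]
By Proposition~\ref{prop:classical}, $S_{q_i}$ and $M_{q_i}$ are bounded on
$L^{t_i}$. By Chebyshev's inequality, the $i$th factor is at most
$C\av{f_i}_{t_i,5R}$ outside a set of measure at most $|R|/(2N+2)$, with $C$
independent of $k$ and $R$. Thus Lemma~\ref{lm:dyadic} applies with
$\lambda_R=C^{N+1}\prod_{i=0}^N\av{f_i}_{t_i,5R}$, and
$\sum_Qc_Q|Q|\lesssim\Lambda_{t,r}(f_0,\vec f)$. Summing over $I$ and $k$ in
\eqref{eq:pos} proves \eqref{eq:key}.
\end{proof}

It remains to choose $f_0$.

\begin{Lemma}\label{lm:CF}
Let $F\in L^1_{\rm loc}$ and $f_1,\dots,f_N\in L^r_{\rm loc}$. Suppose that for
every $t>1$ we have $|\int Fg|\le C_t\Lambda_{t,r}(g,\vec f)$ for all bounded $g$
with compact support. Then for $0<p<\infty$ and $v\in A_\infty$,
\[
 \|F\|_{L^p(v)}\le C\|\mathcal M_r(\vec f)\|_{L^p(v)},
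\]
where $C$ depends only on $n$, $p$, $v$ and the constants $C_t$.
\end{Lemma}

\begin{proof}
Write $G=\mathcal M_r(\vec f)$ and $\lambda_Q=\prod_{i=1}^N\av{f_i}_{r,Q}$, so that
$\lambda_Q\le G$ on $Q$. Only the set where $|F|>G$ needs attention. For $L>0$ let
\[
 E=\{x:\ |F(x)|>G(x)+1/L,\ \ |x|+|F(x)|+v(x)<L\}.
\]
Put $h=|F|^pv\chi_E$, and let $g=h/F$ on $E$ and $g=0$ elsewhere. Both functions
are bounded with compact support. Let $\alpha=1/(p+1)$. On $E\cap Q$ we have
$\lambda_Q/|F|\le1$. Since $\alpha p<1$, on this set
\[
 \lambda_Q|g|=h\,\frac{\lambda_Q}{|F|}\le h\Big(\frac{\lambda_Q}{|F|}\Big)^{\alpha p}
 =h^{1-\alpha}(\lambda_Q^pv)^\alpha .
\]
Take $\tau>1$ from Proposition~\ref{prop:classical}(b), and then $\rho<1$ so close
to $1$ that $1/t:=(1-\alpha)/\rho+\alpha/\tau<1$. By H\"older's inequality and
$\av{v}_{\tau,Q}\lesssim\av{v}_{\rho,Q}$,
\[
 \lambda_Q\av{g}_{t,Q}\le\av{h}_{\rho,Q}^{1-\alpha}\big(\lambda_Q^p\av{v}_{\tau,Q}\big)^\alpha
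 \lesssim\av{h}_{\rho,Q}^{1-\alpha}\av{G^pv}_{\rho,Q}^\alpha .
\]
As $M_\rho$ is bounded on $L^1$, the hypothesis gives
\[
 \int h=\int Fg\lesssim\int(M_\rho h)^{1-\alpha}\big(M_\rho(G^pv)\big)^\alpha
 \lesssim\Big(\int h\Big)^{1-\alpha}\Big(\int G^pv\Big)^\alpha .
\]
Because $\int h$ is finite, $\int_E|F|^pv\lesssim\int G^pv$ uniformly in $L$. Now
let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r>r_0$ from Proposition~\ref{prop:weights}; we may decrease it so that $r<2$.
Let $f_i\in L^{2N}$. By Lemma~\ref{lm:key}, Lemma~\ref{lm:CF} applies to
$F=T_m(\vec f)$ and $v=v_{\vec w}$. Therefore
\[
 \|T_m(\vec f)\|_{L^p(v_{\vec w})}\lesssim\|\mathcal M_r(\vec f)\|_{L^p(v_{\vec w})}
 \lesssim\prod_{i=1}^N\|f_i\|_{L^{p_i}(w_i)} .
\]
This covers all Schwartz functions. Moreover $L^{2N}\cap L^{p_i}(w_i)$ is dense in
$L^{p_i}(w_i)$, so $T_m$ extends to the full weighted spaces with the same bound.
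\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
We apply the conjugation method of Coifman, Rochberg and Weiss \cite{CRW} to
\eqref{eq:key}. It is enough to treat $F=bT_m(\vec f)-T_m(bf_1,f_2,\dots,f_N)$
with $\|b\|_{BMO}\le1$. Let $b_Q$ be the mean of $b$ on $Q$. The John--Nirenberg
inequality says that $\av{e^{c|b-b_Q|}}_{1,Q}\le C$, with $c,C>0$ depending only on
$n$.

Take $r$ as above, let $t>1$, and fix $1<\tilde t<t$ and $r_0<\tilde r<r$. Let $g$
be bounded with compact support. For a small $\kappa>0$, depending only on $n$,
$N$ and these exponents, the maps $z\mapsto e^{zb}g\in L^2$ and
$z\mapsto e^{-zb}f_1\in L^{2N}$ are holomorphic in $|z|<2\kappa$. Hence so is
\[
 \Phi(z)=\int e^{zb}g\;T_m(e^{-zb}f_1,f_2,\dots,f_N),
\]
and $\Phi'(0)=\int Fg$. If $\kappa$ is small enough and $|z|=\kappa$, then
\[
 \av{e^{zb}g}_{\tilde t,Q}\av{e^{-zb}f_1}_{\tilde r,Q}\lesssim\av{g}_{t,Q}\av{f_1}_{r,Q}.
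\]
Indeed, the left side is unchanged when $b$ is replaced by $b-b_Q$, and then the
inequalities of H\"older and John--Nirenberg apply. So Lemma~\ref{lm:key}, with
exponents $\tilde t$ and $\tilde r$, gives
$|\Phi(z)|\lesssim\Lambda_{t,r}(g,\vec f)$ for $|z|=\kappa$. By Cauchy's estimate,
$|\int Fg|\lesssim\Lambda_{t,r}(g,\vec f)$. Lemma~\ref{lm:CF} and
Proposition~\ref{prop:weights} finish the proof.
\end{proof}

\end{document}
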